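\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}^d}
\newcommand{\rr}{\mathbb{R}^d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}

\begin{document}

\title{Lattice points in a convex body and in its coordinate sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyer's inequality bounds the volume of a convex body from below in terms of its coordinate sections, with a dimension-free constant. Gardner, Gronchi and Zong asked for its analogue for lattice points. Freyer and Henk conjectured that for origin-symmetric bodies in $\R^d$ the best constant is $3^{(1-d)/d}$. We disprove this for every $d\ge 4$ and show that the best constant is exponentially small: up to polynomial factors it lies between $3^{-d/4}$ and $2^{-d/4}$. We also prove that a dimension-free inequality holds once the body is slightly dilated.
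\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

A convex body whose coordinate sections are large must have large volume. More precisely, let $K\subset\rr$ be a convex body and let $H_i=\{x\in\rr: x_i=0\}$. Meyer \cite{Meyer} proved that
\[
(\vol K)^{\frac{d-1}d}\ge \frac{(d!)^{1/d}}{d}\prod_{i=1}^d\bigl(\vol_{d-1}(K\cap H_i)\bigr)^{1/d}.
\]
The constant here exceeds $1/e$ in every dimension. Is there still a dimension-free inequality if we count lattice points instead? We will see that there is none, and that the loss is exponential.

For a bounded set $M\subset\rr$ put $G(M)=|M\cap\zz|$. We write $[d]=\{1,\ldots,d\}$, and call $K$ {\sl symmetric} if $K=-K$. Let
\[
R(K)=\frac{\prod_{i=1}^d G(K\cap H_i)}{G(K)^{d-1}},\qquad R_d=\sup_K R(K),\qquad c_d=R_d^{-1/d},
\]
the supremum being taken over all symmetric convex bodies in $\rr$. So $c_d$ is the largest number such that
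\begin{equation}\label{eq:meyer}
G(K)^{\frac{d-1}d}\ge c_d\prod_{i=1}^d G(K\cap H_i)^{1/d}
\end{equation}
for all these bodies.

The search for an inequality of this type was started by Gardner, Gronchi and Zong \cite{GGZ}. They showed that in the plane the best constant is $1/\sqrt3$, even without symmetry. Freyer and Henk \cite{FH} found that for $d\ge3$ no positive constant works for all convex bodies. In the symmetric case they proved that
\begin{equation}\label{eq:FH}
4^{1-d}\le c_d\le 3^{(1-d)/d}.
\end{equation}
The upper bound comes from the double pyramid with base $[-1,1]^{d-1}$ and apexes $\pm he_d$, where $h\to\infty$. They conjectured that this example is extremal, that is, $R_d=3^{d-1}$. In particular $c_d$ would always be larger than $1/3$. The inequality is also discussed in the survey \cite{GKZ}, and to our knowledge neither bound in (\ref{eq:FH}) has been improved since. We improve both.

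\begin{theorem}\label{th:main}
For every $d\ge2$,
\[
\frac1{14d^2}\,3^{-d/4}\le c_d\le \sqrt d\;2^{-d/4}.
\]
\end{theorem}

Thus $\log(1/c_d)$ is of order $d$. The lower bound is better than the one in (\ref{eq:FH}) as soon as $d\ge8$. The conjecture already fails in small dimensions.

\begin{theorem}\label{th:small}
For every $d\ge4$ we have $R_d\ge2(4^{d-2}-1)>3^{d-1}$.
\end{theorem}

The plan of the proofs is described in Section~\ref{sec:outline}.

\medskip
The same construction gives two further facts. Recall that a body is {\sl unconditional} if it is symmetric with respect to every $H_i$, as the double pyramid is.

\begin{theorem}\label{th:more}
{\rm (i)} There are unconditional convex bodies $K\subset\rr$ with $R(K)\ge3^{d^2/16-o(d^2)}$. So the best constant in {\rm(\ref{eq:meyer})} is exponentially small for this class too.

{\rm (ii)} For all large $d$ we have $c_d\le 2.06^{-d/4}$.
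\end{theorem}

The exponential loss is caused by lattice points very close to the boundary of $K$, as the next result shows.

\begin{theorem}\label{th:dilate}
If $K\subset\rr$ is a symmetric convex body and $0<\eta\le1$, then
\[
G\bigl((1+\eta)K\bigr)^{\frac{d-1}d}\ge\frac\eta5\prod_{i=1}^dG(K\cap H_i)^{1/d}.
\]
\end{theorem}

We do not determine the exact base of the exponential decay of $c_d$. Nor do we decide whether $R_3=9$, which is the only case of the conjecture left open.

\bigskip
\section{Long directions and short directions}\label{sec:long}

The number of lattice points in a thin convex set can be far from its volume. Our way around this is taken from B\'ar\'any and Frankl \cite{BF}, who had to count lattice points in a thin slab of a cube. They discard the standard basis and use cells adapted to the set, given by a theorem of B\'ar\'any and Vershik \cite{BV}. If the set is long in all the new directions, then its volume gives the count. If one direction is short, then the lattice points lie on a few parallel lattice hyperplanes, and volume is used inside each of them.

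In \cite{BF} the dimension is fixed, while here everything depends on how the constants grow with $d$. So we separate long directions from short ones by an explicit threshold, and treat all the short ones at once. Throughout the paper
\[
\de=\frac1{7d},\qquad \eps=\frac{2\de}d=\frac2{7d^2}.
\]
For a symmetric convex body $K$, let $V(K)$ be the linear span of $\eps K\cap\zz$. We call it the {\sl long space} of $K$ and write $k(K)$ for its dimension. Only the remaining $d-k(K)$ directions can make the number of lattice points jump under a small dilation.

\begin{theorem}\label{th:shell}
Let $K\subset\rr$ be a symmetric convex body and $k=k(K)$. Then
\[
G\bigl((1+\de)K\bigr)\le2\cdot3^{d-k}\,G(K).
\]
\end{theorem}

The proof is given in Section~\ref{sec:shell}. The factor $3^{d-k}$ is necessary, as the box $[-h,h]^k\times[-s,s]^{d-k}$ with $h\ge1/\eps$ and $s=1/(1+\de)$ shows.

We will also use the following congruence argument, which goes back to Minkowski. A version modulo $2$ is behind the lower bound in (\ref{eq:FH}).

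\begin{lemma}\label{l:cong}
Let $\La$ be a lattice of rank $m$, let $L$ be a bounded symmetric convex set, and let $q$ be a positive integer. Then
\[
|L\cap\La|\le q^m\,\bigl|\tfrac2qL\cap\La\bigr|.
\]
\end{lemma}

{\bf Proof.} There are $q^m$ classes modulo $q\La$. If one of them contains a point $x_0\in L$, then $x\mapsto(x-x_0)/q$ maps its intersection with $L$ injectively into $\frac2qL\cap\La$.\hfill\qed

\medskip
From these two results we will deduce a more precise form of the lower bound in Theorem~\ref{th:main}.

\begin{theorem}\label{th:refined}
Let $K\subset\rr$ be a symmetric convex body and $k=k(K)$. Then
\[
R(K)\le(14d^2)^d\,3^{k(d-k)}.
\]
\end{theorem}

The exponent $k(d-k)$ has the right form. For $2\le k<d$ the bodies of Section~\ref{sec:examples} have $k(K)=k$ and $R(K)\ge(1-o(1))\,2^{k(d-k)}/k!$, where $o(1)$ tends to zero as the bodies get longer.

\bigskip
\section{Outline of the proof}\label{sec:outline}

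Both bounds come from slicing $K$ by the lattice planes parallel to its long space. We call the slices {\sl fibres}.

In the examples the long space is $\R^k$, and the central fibre is a huge cross-polytope that contains almost all lattice points of $K$. The other nonempty fibres have dimension $k-1$, so they are negligible in $G(K)$. However, a fibre lying in $H_j$ contributes as much to $G(K\cap H_j)$ as the central one does.

Fibres lying in different hyperplanes $H_j$ must be kept apart, since their convex combinations are $k$-dimensional. We achieve this by placing them over the vertices of a lattice polytope in $\R^{d-k}$ that has about $2^{d-k+1}$ vertices and no other lattice point except the origin. Each of the first $k$ sections then gains a factor of roughly $2^{d-k}/k$, and the total gain is largest near $k=d/2$. The general construction is in Section~\ref{sec:prep} and the choices are made in Section~\ref{sec:examples}.

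The opposite estimate, in Section~\ref{sec:lower}, shows that nothing essentially better can happen. We translate $K\cap H_i$ by lattice points of $\eps K$ that have distinct $i$th coordinates. The translates are disjoint and lie in $(1+\de)K$, and by Theorem~\ref{th:shell} returning to $K$ costs a factor of at most $2\cdot3^{d-k}$. Since $\eps K\cap\zz$ lies in a $k$-dimensional space, its points are determined by $k$ coordinates. So the price has to be paid for only $k$ of the $d$ sections.

\bigskip
\section{Preparations for the examples}\label{sec:prep}

Let $d=k+m$ with $k\ge2$ and $m\ge1$. We write the points of $\rr$ as $(y,z)$ with $y\in\R^k$ and $z\in\R^m$. Let
\[
C=\conv\{\pm e_1,\ldots,\pm e_k\}\subset\R^k,\qquad C_j=\{y\in C:y_j=0\}.
\]
Let $Y,X_1,\ldots,X_k$ be finite symmetric subsets of $\Z^m$ with $0\in Y$, and let $Z$ be the convex hull of their union. We say that these sets are {\sl separated} if every $z\in(Z\cap\Z^m)\setminus Y$ lies in a face of $Z$ that is disjoint from $Y$ and meets at most one of the $X_j$. For a positive integer $h$ define
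\[
K_h=\conv\Bigl((hC\times Y)\cup\bigcup_{j=1}^k(hC_j\times X_j)\Bigr).
\]
This is a symmetric polytope. Should it have empty interior, we add to it a ball so small that no new lattice point appears. This changes neither $R(K_h)$ nor the symmetries of $K_h$.

\begin{lemma}\label{l:construct}
Assume that $Y,X_1,\ldots,X_k$ are separated, and put $Y_i=\{z\in Y:z_i=0\}$. Then
\[
\liminf_{h\to\infty}R(K_h)\ge\frac{k^k}{k!}\,|Y|\,\prod_{j=1}^k\frac{|X_j\cup Y|}{|Y|}\,\prod_{i=1}^m\frac{|Y_i|}{|Y|}.
\]
\end{lemma}

{\bf Proof.} Let $a$ and $b$ be the numbers of lattice points in $hC$ and in $hC_j$. As $h\to\infty$,
\[
a\sim\frac{2^k}{k!}h^k,\qquad b\sim\frac{2^{k-1}}{(k-1)!}h^{k-1},\qquad\text{so}\qquad\frac{b^k}{a^{k-1}}\to\frac{k^k}{k!}.
\]
Since $K_h\subset hC\times Z$, the fibre of $K_h$ over a point of $Y$ is exactly $hC$.

Now let $z\in(Z\cap\Z^m)\setminus Y$, and take a face $F\ni z$ as in the definition of separated sets. Write a point $(y,z)\in K_h$ as a convex combination, with positive weights, of points of the sets generating $K_h$. The second components of these points all lie in $F$. Hence the points come from a single set $hC_j\times X_j$, where $j$ depends only on $F$, and so $y\in hC_j$. Thus the fibre over $z$ contains at most $b$ lattice points, and
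\[
G(K_h)=|Y|\,a\,(1+o(1)).
\]
Directly from the definition of $K_h$,
\[
G(K_h\cap H_j)\ge|X_j\cup Y|\,b\quad(j\in[k]),\qquad G(K_h\cap H_{k+i})\ge|Y_i|\,a\quad(i\in[m]).
\]
Multiply these $d$ inequalities and divide by $G(K_h)^{k+m-1}$.\hfill\qed

\medskip
The next lemma is needed only for Theorem~\ref{th:more}.

\begin{lemma}\label{l:sets}
Fix $p\in(0,1)$. If $r$ is large and $k\le2r$, then there are sets $B_1,\ldots,B_k\subset[r]$ such that
\[
|B_j|\ge pr-r^{2/3}\quad\text{and}\quad|B_j\cap B_l|\le p^2r+r^{2/3}\qquad(j\ne l).
\]
\end{lemma}

{\bf Proof.} Put each element into each set independently with probability $p$. There are at most $4r^2$ conditions, and by Hoeffding's inequality each fails with probability at most $\exp(-2r^{1/3})$.\hfill\qed

\bigskip
\section{Bodies with large sections}\label{sec:examples}

The double pyramid of \cite{FH} can be viewed as a body of the above type with a single long direction. With several long directions we need a polytope $Z$ with many vertices and few other lattice points. Ours is a relative of $\conv(\pm([0,1]^{m-1}\times\{1\}))$, which is used in \cite{AHZ,FH} to show that the section with the most lattice points need not be the central one.

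Put $U=\{0,1\}^m\setminus\{0\}$ and $Z=\conv(U\cup-U)$.

\begin{claim}\label{cl:vertices}
The nonzero lattice points of $Z$ are the points of $U\cup-U$, and each of them is a vertex of $Z$.
\end{claim}

{\bf Proof.} The polytope
\[
P=\{z\in\R^m:|z_i|\le1\text{ and }|z_i-z_l|\le1\text{ for all }i,l\in[m]\}
\]
contains $Z$. A lattice point of $P$ has entries in $\{-1,0,1\}$ and cannot have both an entry $1$ and an entry $-1$. So it is $0$ or belongs to $U\cup-U$.

Let $u\in U$ have support $S$. It is the only point of $P$ at which the constraints $z_i\le1$ and $z_i-z_l\le1$ are tight for all $i\in S$ and $l\notin S$. Hence $u$ is a vertex of $P$, and therefore of $Z$. The same holds for $-u$.\hfill\qed

\medskip
Partition $U$ into sets $U_1,\ldots,U_k$, and take $X_j=U_j\cup-U_j$ and $Y=\{0\}$. By Claim~\ref{cl:vertices} these sets are separated, so Lemma~\ref{l:construct} gives
\begin{equation}\label{eq:basic}
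R_d\ge\liminf_{h\to\infty}R(K_h)\ge\frac{k^k}{k!}\prod_{j=1}^k\bigl(2|U_j|+1\bigr).
\end{equation}
Note that the long space of $K_h$ is $\R^k\times\{0\}$ when $h\ge1/\eps$.

\medskip
{\bf Proof of Theorem~\ref{th:small}.} Let $k=2$, $m=d-2$, $|U_1|=2^{m-1}$ and $|U_2|=2^{m-1}-1$. Then (\ref{eq:basic}) reads $R_d\ge2(4^m-1)$. For $m=2$ this is $30$, while $3^{m+1}=27$. Each time $m$ increases by one, $2(4^m-1)$ is multiplied by more than $4$.\hfill\qed

\medskip
The four-dimensional example can be checked by hand. Here $Z$ is a hexagon, $a=2h^2+2h+1$, $b=2h+1$, and
\[
R(K_h)=\frac{(5b+2)(3b+4)(a+2b)^2}{(a+6b)^3}.
\]
This exceeds $28$ for $h=200$.

\medskip
{\bf Proof of the upper bound in Theorem~\ref{th:main}.} A body containing only one lattice point shows that $c_d\le1$, which settles the cases $d=2,3$. Let $d\ge4$, and choose the parts $U_j$ as equal in size as possible. Then
\[
2|U_j|+1\ge\Bigl\lfloor\frac{2^m-1}k\Bigr\rfloor+1\ge\frac{2^m}k,
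\]
so (\ref{eq:basic}) gives $R_d\ge2^{km}/k!$. For $k=\lfloor d/2\rfloor$ we have $km\ge(d^2-1)/4$ and $k!\le(d/2)^{d/2}$. Therefore
\[
c_d\le2^{-\frac d4+\frac1{4d}}\sqrt{d/2}\le\sqrt d\;2^{-d/4}.\qquad\qed
\]

\medskip
{\bf Proof of Theorem~\ref{th:more}.} We keep $k=\lfloor d/2\rfloor$. In both parts $Y$ will be a subset of $\{-1,0,1\}^m$ that is closed under replacing a coordinate by $0$. Then $|Y_i|\ge|Y|/3$, and for separated sets Lemma~\ref{l:construct} gives
\begin{equation}\label{eq:simple}
\liminf_{h\to\infty}R(K_h)\ge3^{-m}\prod_{j=1}^k\frac{|X_j|}{|Y|}.
\end{equation}

(i) Take the sets $B_j$ from Lemma~\ref{l:sets} with $r=m$ and $p=1/2$. Let $X_j$ consist of the vectors in $\{-1,0,1\}^m$ whose support lies in $B_j$, and let $Y=\bigcup_{j<l}(X_j\cap X_l)$. Then $K_h$ is unconditional and $Z\subset[-1,1]^m$.

Let $z\in(Z\cap\Z^m)\setminus Y$ have support $S$. The set
\[
F=\{x\in Z:x_i=z_i\text{ for }i\in S\}
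\]
is a face of $Z$ containing $z$. If $F$ meets $X_j$, then $S\subset B_j$ and so $z\in X_j$. Since $z\notin Y$, this happens for at most one $j$. In particular $F$ misses $Y$, and the sets are separated.

We have $|X_j|\ge3^{m/2-o(m)}$ and $|Y|\le k^23^{m/4+o(m)}$. So the right hand side of (\ref{eq:simple}) is at least $3^{km/4-o(d^2)}=3^{d^2/16-o(d^2)}$.

\smallskip
(ii) Put $t=\lceil\log_2k\rceil$ and $r=m-t-1$. Write $z=(x,u,s)\in\R^r\times\R^t\times\R$, and call $s$ the {\sl level} of $z$. Take the sets $B_j\subset[r]$ from Lemma~\ref{l:sets} with $p=1/7$, and choose distinct points $u^1,\ldots,u^k\in\{0,1\}^t$. Let
\[
Q_j=\{x\in\{0,1,2\}^r:x_i\ne2\text{ for }i\notin B_j\},\qquad X_j=\pm\bigl(Q_j\times\{u^j\}\times\{1\}\bigr).
\]
Call a subset of $[r]$ {\sl common} if it lies in at least two of the $B_j$. Let $Y$ consist of the points $(x,0,0)$ with $x\in\{-1,0,1\}^r$ for which both $\{i:x_i=1\}$ and $\{i:x_i=-1\}$ are common.

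We check that these sets are separated. Let $z=(x,u,s)\in(Z\cap\Z^m)\setminus Y$. If $s=1$, then $u$ is a vertex of $[0,1]^t$, and the points of $Z$ with the same $u$ and $s$ form a face of the required kind. The case $s=-1$ is symmetric.

Suppose that $s=0$, and let $F$ be the smallest face of $Z$ containing $z$. Then $z$ is a convex combination, with positive weights, of all points of $Y\cup X_1\cup\dots\cup X_k$ that lie in $F$. The levels $1$ and $-1$ carry the same total weight $\al\le1/2$. Hence every coordinate of $u$ lies in $[-\al,\al]$, and so $u=0$. Moreover,
\[
|x_i|\le2\al+(1-2\al)=1.
\]
If $x_i=1$, then equality forces the $i$th coordinate to be $2$ for all participating points of level $1$, and to be $1$ for all participating points of $Y$. The symmetric statement holds if $x_i=-1$. Since subsets of common sets are common and $z\notin Y$, it follows that $F$ misses $Y$.

If both levels $1$ and $-1$ involved at least two of the $X_j$, then $\{i:x_i=1\}$ and $\{i:x_i=-1\}$ would be common, and again $z$ would be in $Y$. So one of these levels involves a single $X_j$. As $u=0$ and $u^j$ is a vertex of the cube, the other level involves only $X_j$ as well. This proves that the sets are separated.

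Finally,
\[
|X_j|\ge2^r(3/2)^{r/7-o(r)},\qquad|Y|\le\bigl(k^2\,2^{r/49+o(r)}\bigr)^2,
\]
and $kr=d^2/4-o(d^2)$. By (\ref{eq:simple}) we get $R_d\ge\rho^{\,d^2/4-o(d^2)}$, where
\[
\rho=2\,(3/2)^{1/7}\,4^{-1/49}=2.0601\ldots>2.06.\qquad\qed
\]

\bigskip
\section{Proof of the lower bound in Theorem~\ref{th:main}}\label{sec:lower}

Let $K\subset\rr$ be a symmetric convex body. The following lemma is used both with $\eta=\eps$ and with the $\eta$ of Theorem~\ref{th:dilate}.

\begin{lemma}\label{l:translate}
Let $\eta>0$ and $T=\eta K\cap\zz$. Suppose that $I\subset[d]$ is such that the map $x\mapsto(x_i)_{i\in I}$ is injective on $T$. Then
\[
|T|\prod_{i\in I}G(K\cap H_i)\le G\bigl((1+\eta)K\bigr)^{|I|}.
\]
\end{lemma}

{\bf Proof.} Let $N_i$ be the number of values taken by the $i$th coordinate on $T$. By injectivity, $|T|\le\prod_{i\in I}N_i$.

Choose $N_i$ points of $T$ with distinct $i$th coordinates. The translates of $K\cap H_i\cap\zz$ by these points lie in distinct parallel hyperplanes, and all of them are contained in $(1+\eta)K\cap\zz$. Hence
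\[
N_i\,G(K\cap H_i)\le G\bigl((1+\eta)K\bigr).
\]
Take the product over $i\in I$.\hfill\qed

\medskip
{\bf Proof of Theorem~\ref{th:refined}.} Put $T=\eps K\cap\zz$. It lies in the $k$-dimensional space $V(K)$. A matrix whose columns form a basis of $V(K)$ has $k$ linearly independent rows. So there is a set $I\subset[d]$ of size $k$ such that $x\mapsto(x_i)_{i\in I}$ is injective on $T$. (If $k=0$, then $T=\{0\}$ and $I=\emptyset$.)

Since $\eps\le\de$, Lemma~\ref{l:translate} and Theorem~\ref{th:shell} give
\[
|T|\prod_{i\in I}G(K\cap H_i)\le\bigl(2\cdot3^{d-k}\,G(K)\bigr)^k.
\]
Lemma~\ref{l:cong} with $q=7d^2=2/\eps$ gives $G(K)\le(7d^2)^d\,|T|$. For $i\notin I$ we simply use $G(K\cap H_i)\le G(K)$. Altogether,
\[
\prod_{i=1}^dG(K\cap H_i)\le2^k\,3^{k(d-k)}\,(7d^2)^d\,G(K)^{d-1},
\]
and $2^k\le2^d$.\hfill\qed

\medskip
As $k(d-k)\le d^2/4$, Theorem~\ref{th:refined} implies that $R_d\le(14d^2)^d\,3^{d^2/4}$. This is the lower bound in Theorem~\ref{th:main}.

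\medskip
{\bf Proof of Theorem~\ref{th:dilate}.} Put $T=\eta K\cap\zz$ and $q=\lceil2(1+\eta)/\eta\rceil$, so that $q\le2/\eta+3\le5/\eta$. By Lemma~\ref{l:cong} we have $G((1+\eta)K)\le q^d\,|T|$. Lemma~\ref{l:translate} with $I=[d]$ now yields
\[
\prod_{i=1}^dG(K\cap H_i)\le q^d\,G\bigl((1+\eta)K\bigr)^{d-1}.\qquad\qed
\]

\medskip
These proofs never use that $H_i$ passes through the origin. So Theorems~\ref{th:dilate} and~\ref{th:refined} remain true if each $H_i$ is replaced by an arbitrary parallel hyperplane.

\bigskip
\section{Proof of Theorem~\ref{th:shell}}\label{sec:shell}

Write $V=V(K)$. This space is spanned by lattice vectors. Hence $\Ga=V\cap\zz$ is a lattice of rank $k$, and the orthogonal projection $\La$ of $\zz$ onto $V^\perp$ is a lattice of rank $d-k$. The planes $z+V$ with $z\in\La$ partition the points of $\zz$, and each of them meets $\zz$ in a coset of $\Ga$. When $k=0$ we understand that $\vol_0$ is the counting measure and $\det\Ga=1$.

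We first choose cells adapted to $K$. Take linearly independent vectors $v_1,\ldots,v_k\in\eps K\cap\zz$. The parallelotope
\[
P=\sum_{i=1}^k[-v_i/2,v_i/2]
\]
is contained in $(k\eps/2)K\subset\de K$, and $P+\Ga=V$. So $P$ contains a Borel set $D$ whose translates by $\Ga$ partition $V$. Then $\vol_kD=\det\Ga$ and $\pm D\subset\de K$. We call the sets $x+D$ with $x\in\zz$ {\sl cells}. Each plane $z+V$ with $z\in\La$ is partitioned by the cells of its lattice points.

For $t>0$ define
\[
W(t)=\frac1{\det\Ga}\sum_{z\in\La}\vol_k\bigl(tK\cap(z+V)\bigr).
\]
This quantity measures volume in the long directions and counts planes in the short ones. The first claim compares it with $G$. It is a plane-by-plane version of the comparison between volume and lattice points in \cite{Dadush,FL}, which was applied to sections in \cite{FH2}.

\begin{claim}\label{cl:cells}
For $t>\de$ we have $W(t-\de)\le G(tK)\le W(t+\de)$.
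\end{claim}

{\bf Proof.} Fix $z\in\La$. The cells of the lattice points in $tK\cap(z+V)$ are disjoint and lie in $(t+\de)K\cap(z+V)$.

Conversely, a point $y\in(t-\de)K\cap(z+V)$ lies in the cell of some lattice point $x\in z+V$, and then $x\in y-D\subset tK$. So the same cells cover $(t-\de)K\cap(z+V)$. Compare volumes and sum over $z$.\hfill\qed

\begin{claim}\label{cl:scale}
If $s\ge2t/3>0$, then $W(t)\le(t/s)^k\,3^{d-k}\,W(s)$.
\end{claim}

{\bf Proof.} For $z\in V^\perp$ put $w(z)=\vol_k(K\cap(z+V))/\det\Ga$. This function is even. If $k\ge1$, then $w^{1/k}$ is concave on the projection of $K$, by the Brunn--Minkowski theorem (see \cite{Schn}). If $k=0$, then $w$ is the indicator function of $K$. In both cases, for every $\tau>0$, the set $L_\tau=\{z:w(z)>\tau\}$ is bounded, symmetric and convex, possibly empty. By scaling,
\[
W(t)=t^k\sum_{z\in\La}w(z/t)=t^k\int_0^\infty|tL_\tau\cap\La|\,d\tau.
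\]
Lemma~\ref{l:cong} with $q=3$ shows that
\[
|tL_\tau\cap\La|\le3^{d-k}\,\bigl|\tfrac{2t}3L_\tau\cap\La\bigr|\le3^{d-k}\,|sL_\tau\cap\La|.
\]
Integrating over $\tau$ proves the claim.\hfill\qed

\medskip
Since $\de\le1/7$, we have $1-\de\ge\frac23(1+2\de)$. So the two claims give
\begin{align*}
G\bigl((1+\de)K\bigr)\le W(1+2\de)&\le\Bigl(\frac{1+2\de}{1-\de}\Bigr)^k3^{d-k}\,W(1-\de)\\
&\le\Bigl(\frac{1+2\de}{1-\de}\Bigr)^k3^{d-k}\,G(K).
\end{align*}
Finally, $\frac{1+2\de}{1-\de}\le1+\frac72\de=1+\frac1{2d}$, and the $k$th power of this number is at most $\sqrt e<2$.\hfill\qed

\bigskip
\end{document}
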